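# Bar codes and Jordan cells of circle-valued maps: without tameness, and in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea and Dey attached bar codes and Jordan cells to a tame circle-valued map and expressed the Betti numbers of the fibres and of the total space through them. We remove the tameness hypothesis. For every continuous map from a compact ANR to the circle, the Leray sheaves split into bars and a local system, and the Burghelea–Dey formulas hold at every angle. For piecewise linear maps of size $n$, we compute all bars and monodromy matrices deterministically in $O(n^\omega)$ operations over any field. The Burghelea–Dey bound is $O(n^{\omega+4})$ in the worst case.

## 1. Introduction

Fix a field $k$ and let $\pi:\mathbb R\to\mathbb S^1=\mathbb R/\mathbb Z$ be the projection. For $f:X\to\mathbb S^1$, write $X_\theta=f^{-1}(\theta)$, and let $\tilde f:\tilde X\to\mathbb R$ be the pullback of $f$ along $\pi$. A *bar* $B$ is a nonempty bounded interval $I$, taken modulo integer translation. Put $n_\theta(B)=\#(I\cap\pi^{-1}\theta)$.

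### Previous results

**Structure.** Burghelea and Dey [BD, Theorems 3.1, 3.2, Proposition 3.3] proved formulas (1)–(3) below for tame maps. Such maps are fibrations away from finitely many angles. Burghelea and Haller [BH] added Novikov–Betti numbers, stability and duality.

The finite part of the theory (closed bars, open bars and monodromy) has been extended to continuous maps on compact ANRs, with an analogue of (2) [BH, B1, B2]. These data do not determine the cohomology of the fibres. The full decomposition theorems on the circle that we know assume constructibility or pointwise finite dimension [G, HR, BP].

On the real line more is known. There are diagrams for continuous functions [CSKM], and decompositions under finite-dimensionality [BBF] or descending chain conditions [HM].

**Algorithms.** Fix an algorithm multiplying $n\times n$ matrices in $O(n^\omega)$ operations, with $\omega>2$. With $m$ critical angles, [BD] needs $O(m^2n^{2+\omega}+(mn)^\omega)$ operations, and $m$ can be of order $n$. We know no better published bound for the whole problem. A shorter procedure for the Jordan cells alone is given in [B1]. The algebraic problem for $m=1$, a matrix pencil, has a cubic algorithm [BV].

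Real-valued maps take $O(n^\omega)$ operations [CSM, MMS]. Unrolling the circle does not transfer this bound: a bar may wind $\Theta(n)$ times, and unrolling loses the monodromy.

### Results

Let $\mathcal H^r=R^rf_*k$ be the Leray sheaf, and let $\check H$ denote Čech cohomology. Let $k_I$ be the constant sheaf on $I$ extended by zero, and put $k_B=\pi_!k_I$.

**Theorem A.** *Let $X$ be a compact ANR, for example a finite complex, and let $f:X\to\mathbb S^1$ be any continuous map. Then*
$$\mathcal H^r\cong\mathcal L_r\oplus\bigoplus_{B\in\mathcal B_r}k_B$$
*for a unique multiset of bars $\mathcal B_r$ and a finite-rank local system $\mathcal L_r$, unique up to isomorphism. Only finitely many bars are closed, open, or longer than any given $\varepsilon>0$.*

*Let $T_r$ be the monodromy of $\mathcal L_r$, taken as transport from $1$ back to $0$. Let $j_r$ be its number of Jordan cells with eigenvalue $1$. For every angle $\theta$,*
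$$\dim\check H^r(X_\theta)=\operatorname{rk}\mathcal L_r+\sum_{B\in\mathcal B_r}n_\theta(B),\tag{1}$$
$$\dim H^r(X)=\#\{B\in\mathcal B_r\text{ closed}\}+\#\{B\in\mathcal B_{r-1}\text{ open}\}+j_r+j_{r-1},\tag{2}$$
$$\operatorname{rank}\big(H^r(X)\to\check H^r(X_\theta)\big)=\#\{B\in\mathcal B_r\text{ closed}:n_\theta(B)>0\}+j_r.\tag{3}$$
*For tame $f$, the bars and the Jordan cells of $T_r$ are those of [BD].*

The new statements are the decomposition and formulas (1) and (3) with no hypothesis on $f$ beyond continuity. Both sides of (1) may be countably infinite.

Čech cohomology is necessary here. Let $f$ be the distance to the Cantor set on $[0,1]$, taken modulo $1$. The bar code is countable, while the singular $H_0$ of the zero fibre has uncountable dimension.

Now let $X$ be a finite simplicial complex, with $\tilde f$ affine on simplices. Rotate the circle so that no vertex has angle $0$. Let $n$ be the number of cells of the cut-open polyhedral complex $Y=\tilde f^{-1}[0,1]$. If no simplex wraps fully around the circle, as is implicit in the analysis of [BD], then $n$ is at most four times the number of simplices.

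**Theorem B.** *Over any field, a deterministic algorithm computes all the $\mathcal B_r$ and matrices for all the $T_r$ in $O(n^\omega)$ operations.*

*The same bound covers the characteristic polynomials, and the Jordan cells for any one prescribed eigenvalue $\lambda\in k$. In particular it covers all the data in (1)–(3). All invariant factors of the $T_r$ can be computed in $O(n^\omega(\log\log n)^2)$ operations.*

We count field operations and elementary operations on indices and function values. The bound is independent of the number of critical angles and matches the best known bound for real-valued maps. The invariant factors determine all Jordan cells; listing their eigenvalues requires factoring polynomials, as it does for any algorithm.

## 2. Two filtrations of a stalk

Let $F$ be a sheaf of vector spaces on $\mathbb R$ with the following finite rank property.

> **(FR)** The restriction $F(U)\to F(U')$ has finite rank whenever $U,U'$ are open intervals and $\overline{U'}$ is a compact subset of $U$.

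We use the functorial filtration method of Gelfand–Ponomarev and Ringel, brought to persistence by Crawley-Boevey [CB]. Proposition 3 below is close to the decomposition in [HM]. We prove it in a form that allows the summands to be chosen equivariantly.

For $b<c$, order the possible right ends of intervals by
$$b]\ <\ c]\ <\ +\infty\ <\ c)\ <\ b).$$
A *$\beta$-tail at $t$* is:

- for $\beta=b]$, a section over $[t,\infty)$ vanishing at all points greater than $b$;
- for $\beta=+\infty$, a section over $[t,\infty)$;
- for $\beta=b)$ with $b>t$, a section over $[t,b)$.

Let $R_t^\beta\subseteq F_t$ be the space of germs of $\beta$-tails. These spaces increase with $\beta$ and exhaust $F_t$. Also $R_t^{b]}=0$ for $b<t$.

Define the order on left ends $\alpha$, the $\alpha$-tails and the spaces $L_t^\alpha$ by reflection. Put $R_t^{<\beta}=\bigcup_{\beta'<\beta}R_t^{\beta'}$, and define $L_t^{<\alpha}$ similarly. We repeatedly use that sections on adjacent intervals glue if their germs at the common endpoint agree.

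**Lemma 1.** *For each nonzero $v\in F_t$ there is a least $\beta$ with $v\in R_t^\beta$, and a least $\alpha$ with $v\in L_t^\alpha$.*

*Proof.* By symmetry we treat right ends.

Suppose $v\in R_t^{b]}$ for some $b$, and let $b_0\ge t$ be the infimum of such $b$. For $b>b_0$, the $b]$-tails with germ $v$ form a nonempty affine space. The difference of two of them extends by zero to a global section supported in $[t,b]$. By (FR), this affine space is therefore finite-dimensional. These spaces decrease as $b\downarrow b_0$, so they stabilize. A common element is a $b_0]$-tail.

Otherwise, let $b_0=\sup\{b:v\in R_t^{b)}\}\le\infty$, and choose $t<b_1<b_2<\cdots$ tending to $b_0$. Let $A_i$ be the nonempty affine space of sections over $[t,b_i)$ with germ $v$. Differences extend by zero to the left, so by (FR) the image of $A_{i+1}$ in $A_i$ is finite-dimensional. Hence the images of $A_j$ in $A_i$ stabilize as $j\to\infty$, and $\varprojlim A_i\ne\emptyset$. Thus $v$ extends over $[t,b_0)$, which gives the least end. ∎

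Let $I$ be an interval, possibly unbounded, with ends $\alpha,\beta$. Prolong $I$ to infinity past each closed end, obtaining an open interval $\hat I$. Then $H_I=\operatorname{Hom}(k_I,F)$ is the space of sections over $\hat I$ that vanish outside $I$.

For $t\in I$, gluing tails shows that the germ map $H_I\to F_t$ has image $L_t^\alpha\cap R_t^\beta$. This image is finite-dimensional by (FR). Define
$$\operatorname{gr}_t^I=\frac{L_t^\alpha\cap R_t^\beta}{L_t^{<\alpha}\cap R_t^\beta+L_t^\alpha\cap R_t^{<\beta}}.$$

**Lemma 2.** *The kernel $N_I$ of the surjection $H_I\to\operatorname{gr}_t^I$ does not depend on $t\in I$.*

*Proof.* Let $s$ lie in the kernel at $t$, and let $u\in I$. By symmetry assume $u>t$. Write $s_t=v'+v''$ with
$$v'\in L_t^{\alpha'}\cap R_t^\beta,\qquad v''\in L_t^\alpha\cap R_t^{\beta'},\qquad\alpha'<\alpha,\quad\beta'<\beta.$$
Gluing an $\alpha$-tail and a $\beta'$-tail of $v''$ gives $s''\in H_I$ with $s''_t=v''$ and $s''_u\in L_u^\alpha\cap R_u^{\beta'}$.

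Put $s'=s-s''$, so that $s'_t=v'$. If $v'\neq0$, glue an $\alpha'$-tail of $v'$ to $s'|_{[t,u]}$. This shows $s'_u\in L_u^{\alpha'}$. If $v'=0$, then $s'$ vanishes near $t$, and extension by zero gives $s'_u\in L_u^{[t+\varepsilon}$ for small $\varepsilon>0$.

In both cases $s'_u\in L_u^{<\alpha}\cap R_u^\beta$. So $s$ lies in the kernel at $u$. ∎

**Proposition 3.** *For any choice of complements $H_I=N_I\oplus W_I$, the evaluation map $\bigoplus_IW_I\otimes k_I\to F$ is an isomorphism. In any decomposition of $F$ into interval sheaves, $k_I$ has multiplicity $\dim\operatorname{gr}_t^I$, for any $t\in I$.*

*Proof.* We check the stalk at $t$.

*Surjectivity.* Let $v\neq0$ have least ends $\alpha,\beta$. These are the ends of an interval $I\ni t$. We induct on $\dim(L_t^\alpha\cap R_t^\beta)$. Write $v=w_t+v'+v''$, with $w\in W_I$ and with $v',v''$ as in the proof of Lemma 2. Neither $L_t^{\alpha'}\cap R_t^\beta$ nor $L_t^\alpha\cap R_t^{\beta'}$ contains $v$. Both therefore have smaller dimension, and induction applies to $v'$ and $v''$.

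*Injectivity.* Suppose $\sum_{I\ni t}(w_I)_t=0$ is a nontrivial finite relation with $w_I\in W_I$. Among the $I$ with $w_I\ne0$, choose the one whose pair $(\alpha,\beta)$ is lexicographically largest. The other terms with left end $\alpha$ sum to some $v''\in L_t^\alpha\cap R_t^{<\beta}$. The remaining terms sum to some $v'\in L_t^{<\alpha}$, and $v'=-(w_I)_t-v''\in R_t^\beta$. Hence $w_I\in N_I$, a contradiction.

Finally, in any sum of interval sheaves, $R_t^\beta$ is spanned by the stalks of the summands with right end at most $\beta$. To see this, project a tail to each summand. The same holds for $L_t^\alpha$, and the multiplicity formula follows. ∎

## 3. Proof of Theorem A

We use standard sheaf theory [Br]. On compact Hausdorff spaces, sheaf cohomology commutes with direct sums, and with constant coefficients it equals Čech cohomology.

Put $F=\pi^{-1}\mathcal H^r=R^r\tilde f_*k$. Proper base change gives $\mathcal H^r_\theta=\check H^r(X_\theta)$. Since the base has dimension one, the Leray spectral sequence gives an exact sequence
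$$0\to H^1(\mathbb S^1,\mathcal H^{r-1})\to H^r(X)\to H^0(\mathbb S^1,\mathcal H^r)\to0.\tag{4}$$
For compact intervals $J$, it also gives natural surjections
$$\check H^r(\tilde f^{-1}J)\twoheadrightarrow\Gamma(J,F).\tag{5}$$

**$F$ satisfies (FR).** Let $J'\subset\operatorname{int}J$ be compact intervals. The open set $\tilde f^{-1}(\operatorname{int}J)$ is an ANR, so it has the homotopy type of a CW complex [Mi]. Since $\tilde f^{-1}J'$ is compact, its inclusion in $\tilde f^{-1}J$ factors up to homotopy through a finite complex. By (5), $\Gamma(J,F)\to\Gamma(J',F)$ has finite rank. This implies (FR).

**Finiteness.** Apply Proposition 3, choosing $W_{I+1}$ to be the translate of $W_I$ for all $I\ne\mathbb R$. This is possible because $\mathbb Z$ acts freely on these intervals.

By (FR), only finitely many summands have an interval containing a given nonempty open interval. This has three consequences:

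- $W_{\mathbb R}$ is finite-dimensional.
- No half-line occurs, since all its translates would occur too.
- Only finitely many bars are longer than $\varepsilon$. Indeed, for an integer $M>2/\varepsilon$, each has a representative containing one of the intervals $(i/M,(i+1)/M)$ with $0\le i<M$.

**Descent to the circle.** Let $\tilde C$ be the sum of the summands with compact interval. Let $\tilde D$ be the sum of the other summands with bounded interval, and put $\tilde G=\tilde C\oplus(W_{\mathbb R}\otimes k_{\mathbb R})$.

The subsheaves $\tilde C$ and $\tilde D$ are translation invariant by construction. So is $\tilde G$, because it is the subsheaf generated by global sections. They descend to give $\mathcal H^r=G\oplus D$ and an exact sequence
$$0\to C\to G\to\mathcal L_r\to0.$$
Here $C$ is a sum of sheaves $k_B$ with $B$ closed, $D$ is a sum of the other $k_B$, and $\mathcal L_r$ is a finite-rank local system.

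We have $H^i(\mathbb S^1,k_B)=H^i_c(I)$. This is $k$ if $i=0$ and $B$ is closed, or if $i=1$ and $B$ is open. Otherwise it is zero. Moreover $\mathcal L_r^\vee\otimes k_B\cong k_B^{\oplus\operatorname{rk}\mathcal L_r}$, by the projection formula. Hence
$$\operatorname{Ext}^1(\mathcal L_r,C)=H^1(\mathbb S^1,\mathcal L_r^\vee\otimes C)=0,$$
and the sequence splits.

The bars are unique by Proposition 3. The quotient $\mathcal L_r=G/C$ is canonical, since $\tilde C$ is the subsheaf generated by compactly supported sections.

**The formulas.** Taking stalks gives (1). The groups $H^0$ and $H^1$ of $\mathcal L_r$ are the kernel and cokernel of $T_r-1$, both of dimension $j_r$. So (4) gives (2). Since the cohomology of $X$ is finite-dimensional in each degree, there are finitely many closed and open bars.

By (4), the rank in (3) is that of $H^0(\mathbb S^1,\mathcal H^r)\to\mathcal H^r_\theta$. The local system contributes $j_r$. A closed bar contributes $1$ exactly when $n_\theta(B)>0$, and the other bars contribute nothing.

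**Tame maps.** If $f$ is tame, $\mathcal H^r$ is locally constant away from the critical angles. Its critical and regular stalks, with the maps between them, form the dual of the quiver representation $\rho_r$ of [BD]. Under this duality, $k_B$ corresponds to the bar code representation of $B$, and $T_r$ is the transpose of the return map. A matrix is similar to its transpose, so the invariants agree. ∎

## 4. Iterating a linear relation in matrix multiplication time

By Proposition 3, the bars through a point are determined by the two filtrations of its stalk. In Section 5 we obtain these by iterating a linear relation. This section performs all the iterations at total cost $O(n^\omega)$.

The iterates are refined Wong sequences (see [BT]). The idea of trading matrix dimension against polynomial degree comes from computer algebra [ZLS, NP, NPV].

### Standard tools

We represent a filtration by a *labelled basis*: the subspace with index $a$ is spanned by the vectors with label at most $a$. In dimension $O(n)$, each of the following takes $O(n^\omega)$ operations by fast Gaussian elimination [DPS].

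- **(L1)** Extract a labelled basis from $O(n)$ labelled spanning vectors. Sort them and take the column rank profile.
- **(L2)** Pass to the filtration of annihilators. Complete the basis and invert.
- **(L3)** Given two ordered bases $B_1,B_2$ of a space, change each triangularly so that they agree up to a permutation. Use the Bruhat decomposition of $B_1^{-1}B_2$.

For $m\le n$, elimination on an $n\times m$ matrix costs $O(nm^{\omega-1})$. Multiplying $n\times m$ by $m\times m$ polynomial matrices of degree at most $d$, where $d\ge2$, costs $O(nm^{\omega-1}d\log^2d)$ [CK].

Let $s_1,\dots,s_m$ be positive integers with sum at most $n$, and put $d=2n/m$. The *$s$-degree* of $y\in k[x]^m$ is $\max_j(\deg y_j+s_j)$. We use the following result of Zhou, Labahn and Storjohann [ZLS, Algorithm 1 and Theorem 3.4], with the cost analysis of Neiger and Pernet [NP, Lemma 2.10].

> **(K)** Let $A$ be a polynomial matrix of full row rank with $m$ columns, the $j$th of degree at most $s_j$. In $O(m^\omega d\log^3d)$ operations one can compute a basis matrix $K$ of the $k[x]$-module $\ker A$ whose column $s$-degrees sum to at most $\sum s_j$.

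For a very wide matrix, one may apply their algorithm to $\operatorname{diag}(A,I_m)$. Note that $K(0)$ has full column rank. Indeed, if $K(0)c=0$ with $c\ne0$, then $Kc/x$ would be a kernel vector outside the module spanned by $K$.

> **(M)** Let $A'$ have at most $n$ rows and column degrees at most $s_j$. Then $A'K$ can be computed in $O(nm^{\omega-1}d\log^2d)$ operations.

To prove (M), cut the columns of $A'$ into pieces of degree less than $\lceil d\rceil$. This gives a matrix $\bar A$ with at most $2m$ columns. We have $A'K=\bar AK'$, where each row of $K'$ is some row $j$ of $K$ multiplied by $x^a$ with $a\le s_j$. The column degrees of $K'$ thus sum to at most $n$. Cutting its columns in the same way leaves one product of size $n\times2m$ by $2m\times2m$ in degree $O(d)$.

### The local structure of a pencil

We write $G_S$ for the submatrix of $G$ with rows in $S$.

**Lemma 4.** *Let $G\in k[x]^{p\times m}$ with $p,m\le n$, and let $e$ be a power of two. In $O(nm^{\omega-1}e\log^3(2e))$ operations one can find $U$, with $U(0)$ invertible, such that*
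$$GU\equiv[\,WD,\ 0\,]\pmod{x^e}.$$
*Here $D=\operatorname{diag}(x^{\ell_i})$ with all $\ell_i<e$, and $W(0)$ has full column rank.*

*Proof.* For $e=1$ this is Gaussian elimination. For $e=2h$, first solve the problem at precision $h$, and write
$$GU\equiv[WD,\ x^hH]\pmod{x^{2h}}.$$
Choose rows $S$ with $W_S(0)$ invertible. Compute $Z=W_S^{-1}H_S\bmod x^h$ by Newton iteration.

Since $x^hD^{-1}Z$ is polynomial, column operations replace $H$ by $H-WZ$. The rows $S$ of this matrix vanish modulo $x^h$. Apply the algorithm to it at precision $h$. The new leading vectors vanish on $S$, so they are independent of the columns of $W(0)$.

The cost satisfies $c(e)\le2c(e/2)+O(nm^{\omega-1}e\log^2e)$, which gives the bound. ∎

**Proposition 5.** *Let $P=E-xA$ be a $p\times q$ pencil with $p,q\le n$. In $O(n^\omega)$ operations one can compute $v_1,\dots,v_q\in k[x]^q$ and orders $\ell_i\in\mathbb Z_{\ge0}\cup\{\infty\}$ such that:*

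1. *The vectors $v_i(0)$ form a basis.*
2. *If $\ell_i=\infty$, then $Pv_i=0$. Otherwise $Pv_i=x^{\ell_i}w_i$, and these $w_i(0)$ are linearly independent.*
3. *Put $\mu_i=\ell_i$ if $\ell_i$ is finite, and $\mu_i=\deg v_i+1$ otherwise. Then $\sum\mu_i\le2q$.*

*Proof.* We maintain a list of finished vectors $v_i$, a $q\times m$ polynomial matrix $N$, the product $G=PN$, and weights $s_j$. Initially the list is empty, $N$ is the identity, and all $s_j=1$. The invariants are:

- **(a)** The finished $v_i(0)$ and the columns of $N(0)$ together form a basis.
- **(b)** For some row set $S_0$, we have $G_{S_0}=0$, and the finished $w_i(0)$ are independent when restricted to $S_0$.
- **(c)** Column $j$ of $N$ has degree less than $s_j$, and $\sum_js_j+\sum_{\ell_i=\infty}\mu_i\le q$.

For $e=1,2,4,\dots$, while $m>0$, perform the following stage.

*Step 1.* Apply Lemma 4 to $G$ at precision $e$. Write $U=[U_1,U_2]$ according to the two blocks. Declare the columns of $NU_1\bmod x^e$ finished. Their orders are given by $D$, and their leading vectors $w_i(0)$ are the columns of $W(0)$.

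*Step 2.* Choose rows $S$ with $W_S(0)$ invertible. Then $G_SU_1$ is nonsingular, so $G_S$ has full row rank. Compute its kernel basis $K$ by (K), taking $K=I$ if $S$ is empty. Replace $N$ and $G$ by $NK$ and $GK$, and replace the weights by the $s$-degrees of the columns of $K$.

*Step 3.* For each zero column of the new $G$, move the corresponding column of $N$ to the finished list, with order $\infty$.

*Correctness.* Over $k[[x]]$, write $K=U_1a+U_2b$. Then
$$0=G_SK\equiv W_SDa\pmod{x^e},$$
so $Da\equiv0\pmod{x^e}$. It follows that $GK\equiv0\pmod{x^e}$. It also follows that $a(0)=0$, because every exponent in $D$ is less than $e$.

Since $K(0)$ has full column rank, the square matrix $b(0)$ is invertible. Hence $[U_1(0),K(0)]$ is invertible, which preserves (a). The new leading vectors vanish on $S_0$ and are independent on $S$, so (b) holds with $S_0\cup S$. The degree bound in (K) preserves (c).

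*Termination and cost.* After stage $e$, each remaining column of $G$ is a nonzero multiple of $x^e$ of degree at most $s_j$. Thus all $s_j\ge e$, so $m\le q/e$. In particular the algorithm terminates.

At the start of stage $e$ we therefore have $d=2n/m\ge e$. By Lemma 4, (K) and (M), the stage costs
$$O(nm^{\omega-1}d\log^3d)=O(n^\omega d^{2-\omega}\log^3d)=O\big(n^\omega e^{-(\omega-2)/2}\big).$$
The sum over $e=1,2,4,\dots$ is $O(n^\omega)$.

Properties 1 and 2 follow from (a) and (b). For property 3, let $\rho$ be the number of finite orders and $\ell$ their sum. The matrix $[v_1,\dots,v_q]$ is invertible over $k[[x]]$. So $P$ has rank $\rho$, and all its $\rho\times\rho$ minors are divisible by $x^\ell$. Some such minor is nonzero and has degree at most $\rho$. Hence $\ell\le\rho\le q$. Together with (c), this proves property 3. ∎

### Iterated filtrations

For a subspace $Q\subseteq V\oplus V$, put $Q(U)=\{v:(u,v)\in Q\text{ for some }u\in U\}$.

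**Proposition 6.** *Let $\dim V\le n$. Let $(U^a)$ be a finite chain of subspaces, given by a labelled basis. Suppose that either its largest member is $Q(0)$, or its smallest member is $Q(V)$. Then the subspaces $Q^j(U^a)$, for all $j\ge0$, form a chain. A labelled basis for this chain can be computed in $O(n^\omega)$ operations.*

*Proof.* Consider the first case. Write $Q=\{(u,v):Ev=Au\}$ and apply Proposition 5 to $P=E-xA$. The $v_i(0)$ with $\ell_i>0$ form a basis of $\ker E=Q(0)$.

Order these $v_i$ as follows: first those of infinite order, by increasing degree, then the others, by decreasing order. An invertible triangular change adding earlier vectors to later ones preserves properties 1 and 2. It also preserves the bounds $\deg v_i<\mu_i$ for vectors of infinite order. By (L3), choose such a change so that $v_i(0)$ has a label $a_i$ with
$$U^a=\operatorname{span}\{v_i(0):a_i\le a\}.$$

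Let $v_{i,b}$ be the coefficient of $x^b$ in $v_i$. We claim that, with the lexicographic order on pairs,
$$Q^j(U^a)=\operatorname{span}\{v_{i,b}:\ b<\mu_i,\ (b,a_i)\le(j,a)\}.\tag{6}$$

The left side consists of the top coefficients $y_j$ of vectors $y=y_0+\dots+y_jx^j$ satisfying $y_0\in U^a$ and $Py\equiv0\pmod{x^{j+1}}$. Expand $y\equiv\sum_ic_i(x)v_i$ modulo $x^{j+1}$. Then
$$y_j=\sum_i\sum_{b\le j}c_{i,j-b}\,v_{i,b}.$$
By property 2, the congruence $Py\equiv0$ says exactly that $c_{i,j-b}=0$ whenever $b\ge\ell_i$. The condition $y_0\in U^a$ then says that $c_{i,0}=0$ whenever $a_i>a$. All other coefficients are free. Finally, $v_{i,b}=0$ when $\ell_i=\infty$ and $b\ge\mu_i$. This proves (6).

To compute the vectors in (6), let $m_b=\#\{i:\mu_i>b\}$. Suppose $v_h$ precedes $v_i$ and $\mu_h\le b<\mu_i$. Then $v_h$ has infinite order, so $v_{h,b}=0$. For each $b$, the triangular change therefore needs only one product of size $n\times m_b$ by $m_b\times m_b$. Since $\sum_bm_b\le2n$, the total cost is
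$$O\Big(\sum_bnm_b^{\omega-1}\Big)=O(n^\omega).$$
Finish with (L1).

For the second case, define
$$Q^*=\{(\phi,\psi)\in V^*\oplus V^*:\phi(u)=\psi(v)\text{ for all }(u,v)\in Q\}.$$
The identity $(Q\cap(U\oplus V))^\perp=Q^\perp+(U^\perp\oplus0)$ gives $Q(U)^\perp=Q^*(U^\perp)$. In particular $Q(V)^\perp=Q^*(0)$. Apply the first case to $Q^*$ and the annihilators, using (L2) before and after. ∎

## 5. Proof of Theorem B

Fix $r$ and put $F=R^r\tilde f_*k$. Let $b_1<\dots<b_m$ be the vertex values in $(0,1)$. The sheaf $F$ is locally constant away from their integer translates, so all endpoints of bars are among these translates.

The cells of $Y$ are the nonempty intersections of lifted open simplices with $\tilde f^{-1}(0)$, $\tilde f^{-1}(0,1)$ and $\tilde f^{-1}(1)$. Their incidences are read off from those of $X$. Write $Y_c$, $Y_{\le c}$ and $Y_{\ge c}$ for level, sublevel and superlevel sets.

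Put $V=F_0=H^r(Y_0)$, and identify $F_1$ with $V$ by translation. Following [BH], consider the relation
$$Q=\{(s_1,s_0):s\in\Gamma([0,1],F)\}.$$
By (5), $Q$ is the image of $H^r(Y)\to H^r(Y_1)\oplus H^r(Y_0)$. It can therefore be computed in $O(n^\omega)$ operations.

**Step 1: one turn.** Let $c\in(0,1)$ be a value taken by no vertex. The set $Y_{\le c}$ deformation retracts to the subcomplex of cells lying below $c$. To see this, treat the cells crossing level $c$ in decreasing dimension, and project each radially from an interior point above $c$. The same argument applies to $Y_{\ge c}$.

Take $c$ just below $b_i$. By (5), $R_0^{b_i)}$ is the image of $H^r(Y_{\le c})$ in $V$. It thus consists of the classes $[z|_{Y_0}]$, where $z\in C^r(Y)$ satisfies
$$\delta z(\tau)=0\quad\text{for every cell }\tau\text{ with }\max\nolimits_{\bar\tau}\tilde f<b_i.$$

Take $c$ just above $b_i$. By (5), $R_0^{b_i]}$ is the image of the classes in $H^r(Y_{\le c})$ that vanish on $Y_c$. This is the image of $H^r(Y_{\le c},Y_c)=H^r(Y,Y_{\ge c})$. It thus consists of the classes $[z|_{Y_0}]$ with
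$$\delta z=0,\qquad z(\sigma)=0\quad\text{for every cell }\sigma\text{ with }\min\nolimits_{\bar\sigma}\tilde f>b_i.$$

All these cochain spaces are cut out by initial segments of a single list of at most $n$ equations. List the equations $\delta z(\tau)=0$ by increasing maximum, followed by the equations $z(\sigma)=0$ by decreasing minimum. The first part of the list alone yields $Q(V)$.

Apply (L1) and (L2) to this list, map to $V$, and apply (L1) again. This gives a labelled basis for all the spaces $R_0^{b_i]}$, $R_0^{b_i)}$ and $Q(V)$.

**Step 2: all turns.** For every right end $\beta$ with positive endpoint, gluing at $1$ gives
$$R_0^{\beta+1}=Q(R_0^\beta).$$
The chain $(R_0^{b_i]})$ has largest member $Q(0)$. The chain $(R_0^{b_i)})$, with $Q(V)=R_0^{b_1+1)}$ adjoined, has smallest member $Q(V)$. Apply Proposition 6 to both chains.

By Lemma 1, $R_0^{+\infty}=\bigcap_bR_0^{b)}$. Merging the two outputs with (L1) therefore gives a labelled basis for the entire filtration $R_0^\bullet$. The reflected computation gives $L_0^\bullet$.

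**Step 3: bars meeting the cut.** By (L3), find a basis adapted to both filtrations. Each basis vector has a left label and a right label, and these determine an interval $I\ni0$. Exactly $\dim\operatorname{gr}_0^I$ vectors determine $I$. By Proposition 3, this is the multiplicity of $k_I$ in $F$.

Keep the intervals with left endpoint in $(-1,0)$. This lists the bars meeting angle $0$, with their multiplicities.

**Step 4: the remaining bars.** Each remaining bar has one representative inside $(0,1)$. Restricting the decomposition of $F$ to $[0,1]$ shows that these are the level set bars of the real-valued map $\tilde f|_Y$ containing neither $0$ nor $1$.

The Pyramid Theorem [CSM] gives an explicit bijection between the level set bars of a piecewise linear function and its extended persistence intervals. By the retractions in Step 1, the latter are the ordinary persistence intervals of a filtration of the cone on $Y$, which has $2n+1$ cells. They can be computed from its boundary matrix in $O(n^\omega)$ operations [MMS].

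**Step 5: monodromy.** In the notation of Section 3,
$$G_0=L_0^{-\infty}\cap R_0^{+\infty},\qquad C_0=\Big(\bigcup_aL_0^{[a}\Big)\cap\Big(\bigcup_bR_0^{b]}\Big).$$
Both are spanned by known subsets of the basis from Step 3.

The decomposition $\mathcal H^r\cong\mathcal L_r\oplus C\oplus D$ splits $Q$ into three relations, the first of which is the graph of $T_r$. So the image of $Q\cap(G_0\oplus G_0)$ in $(G_0/C_0)^2$ is the graph of $T_r$. Gaussian elimination gives its matrix.

**Total cost.** The computation in degree $r$ involves only cells whose dimension is within $2$ of $r$. If there are $n_r$ such cells, its linear algebra costs $O(n_r^\omega)$. Since $\sum_rn_r\le5n$, all degrees together cost $O(n^\omega)$.

The sizes of the matrices $T_r$ sum to at most $n$. Their characteristic polynomials take $O(n^\omega)$ operations by [NP, Theorem 1.1]. Their Frobenius forms, and hence their invariant factors, take $O(n^\omega(\log\log n)^2)$ operations by [NPV, Corollary 5.2].

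Finally, for a given $\lambda\in k$, apply Proposition 5 to $(T_r-\lambda I)-xI$. The powers $x^{\ell_i}$ form its Smith form over $k[[x]]$. The positive $\ell_i$ are therefore the sizes of the Jordan cells with eigenvalue $\lambda$. ∎
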